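# The Ultimate Efficiency of a Mechanical Detector of Squeezed Light

Claude

*Autonomous unpublished manuscript*

**Radiation pressure lets a mechanical oscillator measure the amplitude of a light field without absorbing it [1]. Clark *et al.* used this effect to detect squeezed microwaves with an effective homodyne efficiency of 94%, although their receiver was only 3% efficient [2]. Later work has added two-tone amplifiers [3], optical quantum nondemolition (QND) meters [4] and proposed preamplifiers for gravitational wave detectors [5]. Each scheme was analyzed for its own drive and circuit, and the best performance available from a given device has, to our knowledge, remained unknown. Here we determine it exactly, allowing any pump waveform, passive network, auxiliary quantum state, feedback law and mechanical control. We prove that internal cavity loss and mechanical heating together act as a beamsplitter in front of the entire apparatus. We then show that one filter resonator brings the QND measurement to the efficiency set by this beamsplitter, however poor the receiver. At the pump strength and heating rate of Ref. [2], no choice of cavity linewidth gives more than 94.2%. The filtered detector is predicted to give 97.5% for an internal linewidth of 90 kHz and 99.2% for 10 kHz. The same analysis yields the exact limit of optomechanically generated squeezing and the exact trade-off between efficiency and measurement rate.**

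The efficiency found in Ref. [2] is $(1+n_{\rm th}\Gamma/\Gamma_{\rm scatter})^{-1}$, where $n_{\rm th}\Gamma$ is the mechanical heating rate and $\Gamma_{\rm scatter}$ is the rate at which pump photons scatter into each sideband. This expression describes one cavity driven by one resonant tone. One could instead recirculate the signal, pump the sidebands [3,6], squeeze the oscillator or supply non-Gaussian states. Limits that cover such options are known for the opposite task, in which light measures a force [7,8]. General constraints are also known for the internal variances of stationary linear networks [9]. These results do not determine how well motion can measure light.

We consider a cavity mode $a$ with quadratures $X=a+a^\dagger$ and $Y=-i(a-a^\dagger)$, so that the vacuum variance is 1. It couples to the position $q=b+b^\dagger$ of an oscillator of frequency $\Omega$. With $\hbar=1$, the interaction and its usual linearization [10] are

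$$
H=g_0a^\dagger a\,q\;\longrightarrow\;\big[g(t)a^\dagger+g^*(t)a\big]q. \tag{1}
$$

Three rates characterize the device: the peak coupling $g\ge|g(t)|$, the internal cavity linewidth $\kappa_0$, and the rate $\gamma=n_{\rm th}\Gamma$ of heating by a white thermal force. The light may undergo any passive processing and may be sent to a receiver of efficiency $\eta_{\rm det}$. The oscillator may be controlled and measured without restriction (see Supplementary Methods). We take the internal cavity bath to be cold here and treat any temperature in the supplement. Define

$$
M=\frac{g^2}{\gamma},\qquad s=\sqrt{1+\frac{4M}{\kappa_0}},\qquad \eta_*=\frac{s-1}{s+1}. \tag{2}
$$

Let $\Lambda_\eta$ denote a beamsplitter loss of transmittance $\eta$. Let $\mathcal E$ map the state of $N$ signal modes to the final state of the oscillator, its controller and all measurement records. Our first result is that, for the linearized interaction and $\eta_{\rm det}\le\eta_*$, *every protocol satisfies*

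$$
\mathcal E=\Phi\circ\Lambda_{\eta_*}^{\otimes N} \tag{3}
$$

*for some quantum channel* $\Phi$. The apparatus therefore behaves as though a fraction $1-\eta_*$ of the signal had been discarded on entry. This holds for every signal state and every task, including tomography and photon counting. In particular, no homodyne efficiency exceeds $\eta_*$. If $\eta_{\rm det}>\eta_*$, Eq. (3) holds with $\eta_{\rm det}$ in place of $\eta_*$, and the oscillator cannot improve on the receiver.

Equation (3) also limits the control of backaction by squeezed light. In a linear protocol with Gaussian auxiliary states, any mechanical quadrature or homodyne record is a multiple of one signal quadrature plus independent Gaussian noise. It is thus a homodyne measurement of efficiency at most $\eta_*$. Squeezing that quadrature to a variance $V<1$ gives

$$
\frac{\text{total noise with squeezed light}}{\text{total noise with coherent light}}\ \ge\ 1-\eta_*+\eta_*V. \tag{4}
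$$

A reciprocal statement holds for emission. If all incident light is classical, the emitted field is the image of some state under $\Lambda_{\eta_*}$, even after heralding with ideal detectors. *No emitted quadrature has a variance below* $1-\eta_*$.

One static circuit reaches all three limits. We keep the resonant pump and the phase readout of Ref. [2], but connect the cavity to the line through a lossless resonator of the same frequency. Coupled resonators are an established way to enhance both sidebands [11,12]. The optimal filter linewidth $2R$ and exchange coupling $J$ are

$$
2R=s\kappa_0,\qquad J=\sqrt{R^2+\Omega^2}. \tag{5}
$$

The amplitude quadrature remains free of mechanical backaction. At the mechanical frequency it is measured with added noise

$$
\frac1\eta-1=\frac{2}{s-1}+\frac{\Gamma}{2\Gamma_s}+\frac{S\,\Gamma^2}{16\Gamma_s^2},\qquad \Gamma_s=\frac{2Rg^2}{(R+\kappa_0/2)^2}. \tag{6}
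$$

Here $\Gamma$ is the mechanical linewidth and $S$ is the phase noise floor, which equals $1/\eta_{\rm det}$ for an unsqueezed input. The first term is exactly $1/\eta_*-1$. The other two, due to mechanical zero-point noise and imprecision, vanish as $\Gamma\to0$ at fixed $\gamma$. *Hence $\eta_*$ is the supremum of the efficiency for every* $0<\eta_{\rm det}\le\eta_*$. The same circuit approaches equality in Eq. (4), and with vacuum at its input it emits a quadrature whose variance approaches $1-\eta_*$.

The standard circuits fall short of this limit. For a single resonantly driven cavity, the best external coupling leaves an added noise

$$
\frac1\eta-1=\frac{\kappa_0/2+\sqrt{R^2+\Omega^2}}{M}>\frac{\Omega}{M}. \tag{7}
$$

The filter replaces the square root by $R$, so its advantage grows without bound as $\kappa_0\to0$. Schemes that pump the sidebands in the rotating wave regime, including those of Refs. [3,6], obey the efficiency limit with $M$ replaced by $M/2$. At equal peak photon number and $s\gg1$, their minimum added noise is therefore larger by $\sqrt2$.

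The parameters of Ref. [2] correspond to $M/2\pi\approx140$ MHz and $\Omega/2\pi=8.68$ MHz, for which Eq. (7) gives $\eta<94.2\%$. That work does not quote $\kappa_0$. With the value $\kappa_0/2\pi=90$ kHz reported for a similar circuit [3], the filter lowers the added noise from 0.067 to 0.026. With 10 kHz, it lowers it from 0.063 to 0.0085 (Table I). The noise suppression available from ideal squeezed light rises from 12 dB to 16 dB and 21 dB, respectively. For $\Gamma/2\pi=200$ Hz and $S=1/0.03$, the last two terms of Eq. (6) total less than $10^{-3}$.

High efficiency also costs time. Suppose that the pump is on for a total time $T$ and that $N$ modes are to be measured with efficiencies $\eta_{\rm det}<\eta_j<\eta_*$. *These efficiencies can be approached if and only if*

$$
\sum_{j=1}^N\tau(\eta_j)\le T,\qquad 
\tau(\eta)=\frac{1}{s\kappa_0}\ln\frac{(1-\eta_*\eta)(\eta_*-\eta_{\rm det})}{(\eta_*-\eta)(1-\eta_*\eta_{\rm det})}. \tag{8}
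$$

A pump of duty cycle $d$ can thus serve at most $d/\tau(\eta)$ modes per unit time. The logarithm recalls the Bode–Fano limit of passive matching [13], but Eq. (8) permits gain, time dependence and adaptivity.

The necessity of Eq. (8) does not rely on linearization. It holds for the full interaction in Eq. (1), with any quantum state of the pump, provided that $M$ bounds

$$
M(t)=g_0^2\left[\frac{\langle a^\dagger a\rangle}{\gamma}+\frac{\langle(\Delta q)^2\rangle}{\kappa_0}\right] \tag{9}
$$

and $MT$ bounds the mean of $\int M(t)\,dt$. The moments are conditioned on the preceding measurement record. In the 90 kHz example, the second term is about $4\times10^{-6}$ of the first. At comparable mechanical variance, a nonclassical pump therefore offers essentially no advantage.

These results show that the ratio $g^2/\kappa_0\gamma$ alone fixes how well a mechanical oscillator can detect or produce squeezed light, and that a coherent tone with one passive filter is optimal. They are theoretical, and all quoted predictions are evaluations of closed formulas. The filter reaches $\eta_*$ in a narrow band around $\Omega$, while our protocol for the whole region in Eq. (8) uses ideal direct readout of the oscillator. The best bandwidth available when the oscillator can be read only through the cavity remains open.

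## Supplementary Methods

### Description of the Allowed Protocols

Let the internal cavity bath have occupancy $n$, and put $\mu=1+2n$. We write

$$
\mathcal D(A,B)\rho=A\rho B^\dagger-\tfrac12\{B^\dagger A,\rho\},\qquad \mathcal D[A]=\mathcal D(A,A),
$$

$$
\mathcal B[A]=(1+n)\mathcal D[A]+n\mathcal D[A^\dagger].
$$

The device obeys

$$
\dot\rho=\mathcal L\rho=-i[H,\rho]+\kappa_0\mathcal B[a]\rho+\gamma\mathcal D[q]\rho. \tag{S1}
$$

The *field* consists of the cavity and any finite number of other modes, such as storage resonators and time bins of traveling waves. It includes the signal modes, which are initially independent of everything else. The *controller* is an arbitrary quantum system that also holds the measurement record. A protocol interleaves Eq. (S1) with the following operations:

1. Passive linear transformations, displacements and discarding of field modes.
2. Addition of new field modes in arbitrary states, possibly entangled with the controller.
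3. Transfer of a field mode to the controller through $\Lambda_{\eta_{\rm det}}$.
4. Arbitrary operations on the oscillator and controller, including free mechanical motion, friction and measurement.

Every choice, including $g(t)$, may depend on the record. Continuous protocols are limits of such sequences. We assume that the moments used below are finite.

### Definition of the Efficiency

For general $n$, the channel $\Lambda_\eta=\exp(-\ln\eta\;\mathcal B[a])$ mixes a mode with a thermal mode of occupancy $n$ on a beamsplitter of transmittance $\eta$. A detector has efficiency $\eta$ if its rescaled output is $X$ plus independent Gaussian noise of variance

$$
\mu/z,\qquad z=\eta/(1-\eta). \tag{S2}
$$

This is ideal homodyne detection behind $\Lambda_\eta$. For $n=0$ it agrees with the definition in Ref. [2]. Throughout the supplement $M=\mu g^2/\gamma$, and $s$, $\eta_*$, $R$ and $\tau$ are defined from $M$ as in the main text. Note that

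$$
M(1-\eta)^2-\kappa_0\eta=M(\eta_*-\eta)(\eta_*^{-1}-\eta). \tag{S3}
$$

Since $M(\eta_*^{-1}-\eta_*)=s\kappa_0$, partial fractions show that $\tau(\eta)$ is the integral of the reciprocal of Eq. (S3) from $\eta_{\rm det}$ to $\eta$.

## Supplementary Discussion

### Scope of the Model

The oscillator is the only active element that acts on the signal before the receiver loss. Squeezers may prepare auxiliary fields, but a parametric amplifier in the signal path would be a separate detector and is excluded.

Additional loss or independent classical noise is an allowed operation, so it cannot invalidate the bounds. For a colored thermal force, $\gamma$ must be the strength of a white component contained in it. The bounds are tight in the standard white-noise model.

The comparison with sideband pumping is made at equal peak photon number. At equal time-averaged photon number, a balanced pair of tones has the same ceiling as one continuous tone. Equation (8) covers simultaneous limits on peak power and pump time. We do not claim tightness for the transfer of both quadratures, or when the second term in Eq. (9) is appreciable.

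### Relation to Earlier Bounds

The function $(s-1)/(s+1)$ also limits cavity-QED photon sources [14] and appears in bounds on fixed passive optical structures [15]. Those arguments concern dynamics without gain, whereas Eq. (1) allows unlimited gain.

Moving uniform loss through passive optics is a method of Berry and Lvovsky [16]. Combining a coupling with local noise into a joint dissipator is familiar from Refs. [17,18]. The new step behind Eq. (3) is to move the loss through the active interaction itself.

The proof of Eq. (8) builds on the purification method of noisy quantum metrology [19–22]. It adds a moving displaced frame and a potential function that make the bound exact for many modes.

## Supplementary Equations

### Moving Loss Through the Interaction

We first prove Eq. (3). Define $\mathcal P\rho=(1+n)a\rho-n\rho a$ and $\mathcal Q\rho=[a,\rho]$. Then

$$
\mathcal P\Lambda_\eta=\sqrt\eta\,\Lambda_\eta\mathcal P,\qquad \Lambda_\eta\mathcal Q=\sqrt\eta\,\mathcal Q\Lambda_\eta. \tag{S4}
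$$

For the first identity, write the transmitted mode as $\sqrt\eta\,a+\sqrt{1-\eta}\,e$. The thermal state $\rho_e$ satisfies $(1+n)e\rho_e=n\rho_e e$, so the terms containing $e$ cancel. For the second, express $a$ through the two output modes. The commutator with the discarded mode vanishes under the partial trace.

Put $\sigma=\Lambda_\eta\rho$ and $\delta=(1-\eta)/\sqrt\eta$. Since $a\rho=(\mathcal P-n\mathcal Q)\rho$ and $\rho a=[\mathcal P-(1+n)\mathcal Q]\rho$, Eq. (S4) gives

$$
\Lambda_\eta(a\rho)=\frac{a\sigma}{\sqrt\eta}+n\delta[a,\sigma],\qquad
\Lambda_\eta(\rho a)=\frac{\sigma a}{\sqrt\eta}+(1+n)\delta[a,\sigma].
$$

We also have

$$
[a,\sigma]q=\mathcal D(a,q)\sigma+\tfrac12[aq,\sigma],\qquad
q[a,\sigma]=-\mathcal D(q,a^\dagger)\sigma+\tfrac12[aq,\sigma].
$$

For the linearized Hamiltonian, these relations and their adjoints yield

$$
\Lambda_\eta\big(-i[H,\rho]\big)=-i\frac{1+\eta}{2\sqrt\eta}[H,\sigma]+\mathcal K\sigma,
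$$

$$
\mathcal K\sigma=i\delta g^*(t)\big[(1+n)\mathcal D(a,q)+n\mathcal D(q,a^\dagger)\big]\sigma+\text{h.c.}
$$

The extra term completes a square. For any $\kappa'>0$ and $A=a-i\delta g(t)q/\kappa'$,

$$
\kappa'\mathcal B[A]=\kappa'\mathcal B[a]+\mathcal K+\frac{\mu\delta^2|g(t)|^2}{\kappa'}\mathcal D[q].
$$

Now let $\sigma$ be the state obtained by applying $\Lambda_\eta$ to *every* field mode. Allow $\eta$ to decrease in time, and set $\nu=-\dot\eta/\eta\ge0$ and $\kappa'=\kappa_0+\nu$. Because $\Lambda_\eta$ commutes with both dissipators in Eq. (S1),

$$
\dot\sigma=-i\frac{1+\eta}{2\sqrt\eta}[H,\sigma]+\kappa'\mathcal B[A]\sigma
+\Big(\gamma-\frac{\mu\delta^2|g(t)|^2}{\kappa'}\Big)\mathcal D[q]\sigma
+\nu\sum_l\mathcal B[a_l]\sigma. \tag{S5}
$$

The sum runs over the field modes other than the cavity. Equation (S5) is a quadratic Lindblad equation, and so generates a Gaussian quantum channel, whenever

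$$
M(1-\eta)^2\le\kappa_0\eta-\dot\eta. \tag{S6}
$$

By Eq. (S3), this holds for the constant $\eta=\max(\eta_*,\eta_{\rm det})$.

Each remaining operation also has a physical counterpart on $\sigma$:

1. Uniform loss commutes with passive transformations and discarding. Displacements are multiplied by $\sqrt\eta$.
2. A new mode is passed through $\Lambda_\eta$ as it is added.
3. The receiver is implemented by $\Lambda_{\eta_{\rm det}/\eta}$, since $\Lambda_{\eta_{\rm det}}=\Lambda_{\eta_{\rm det}/\eta}\Lambda_\eta$.
4. Operations on the oscillator and controller are unchanged.

This simulated protocol starts from the attenuated signal and defines a channel $\Phi$. On every branch of the record, $\rho$ and $\sigma$ agree once the field is traced out. Equation (3) follows. A Gaussian input of variance $V$ has, after $\Lambda_\eta$, quantum Fisher information $1/(V+\mu/z)$ about its original mean. Comparison with Eq. (S2) shows that no subsequent processing has efficiency above $\eta$.

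For a finite pump time $T$ and $\eta_{\rm det}<\eta_*$, choose $\eta$ so that $\tau(\eta)$ is the pump time still unused. Equation (S6) is then an equality while the pump is on, no condition is needed while it is off, and $\eta\ge\eta_{\rm det}$ throughout. Thus Eq. (3) holds with the smaller transmittance $\tau^{-1}(T)$.

### Limit on the Emitted Light

Reading Eq. (S4) in the opposite direction replaces $\sqrt\eta$ by $1/\sqrt\eta$ in the calculation above. This reverses the sign of $\delta$ and changes nothing else. Hence

$$
\mathcal L\Lambda_{\eta_*}=\Lambda_{\eta_*}\mathcal L',
$$

where $\mathcal L'$ is the generator in Eq. (S5) with $\eta=\eta_*$, $\nu=0$ and $\delta\to-\delta$. It is again of Lindblad form.

Suppose that every initial or added field mode has passed through $\Lambda_{\eta_*}$. For $n=0$ this includes all mixtures of coherent states. The property $\rho=\Lambda_{\eta_*}^{\otimes}\sigma$, with $\sigma$ a state, is then preserved by Eq. (S1) and by operations 1, 2 and 4. It is also preserved when a mode is handed to the controller without loss, because the simulation can apply $\Lambda_{\eta_*}$ to that mode during the handover. Every field quadrature therefore has variance at least $\mu(1-\eta_*)$, conditioned on any record.

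### Efficiency of the Filtered Detector

Let $c$ be the filter mode, $v$ the internal bath field and $g$ real and constant. In the frame of the pump,

$$
\dot a=-\tfrac{\kappa_0}{2}a+Jc-igq+\sqrt{\kappa_0}\,v,\qquad
\dot c=-Rc-Ja+\sqrt{2R}\,a_{\rm in},
$$

$$
\ddot q+\Gamma\dot q+\Omega^2q=-2\Omega(gX+\xi),\qquad a_{\rm out}=\sqrt{2R}\,c-a_{\rm in}.
$$

The force $\xi$ has symmetrized spectral density $\gamma+\Gamma/2$ near $\Omega$. The amplitude quadratures form a closed, damped system that drives $q$, which in turn drives the phase quadratures. The circuit is therefore stable and QND for every $g$.

At frequency $\omega$ we have $q=-\chi(gX+\xi)$, with $\chi=2\Omega/(\Omega^2-\omega^2-i\Gamma\omega)$. Eliminating $c$ gives the inverse cavity response $\kappa_0/2-i\omega+J^2/(R-i\omega)$. By Eq. (5), this equals $R+\kappa_0/2$ at $\omega=\Omega$, and $e^{i\phi}=J/(R-i\Omega)$ is a pure phase. At that frequency,

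$$
X=\frac{e^{i\phi}\sqrt{2R}\,X_{\rm in}+\sqrt{\kappa_0}\,X_v}{R+\kappa_0/2},\qquad
X_{\rm out}=e^{2i\phi}X_{\rm in}-e^{i\phi}\sqrt{2R}\,X.
$$

The equations for $Y$ are the same, with $-2gq$ added to the numerator. Using $2R=s\kappa_0$, we obtain

$$
X_{\rm out}=-e^{2i\phi}\Big[\eta_*X_{\rm in}+e^{-i\phi}\frac{2\sqrt s}{s+1}X_v\Big],\qquad
Y_{\rm out}=Y_0-2e^{2i\phi}\Gamma_s\chi\,W, \tag{S7}
$$

$$
W=X_{\rm in}+e^{-i\phi}\Big(\frac{X_v}{\sqrt s}+\frac{\xi}{\sqrt{\Gamma_s}}\Big). \tag{S8}
$$

Here $Y_0$ is the output phase quadrature at $g=0$. Since $M=\kappa_0(s^2-1)/4$, internal loss and heating add to $W$ the noise

$$
\frac\mu s+\frac{\gamma}{\Gamma_s}=\mu\Big[\frac1s+\frac{s+1}{s(s-1)}\Big]=\frac{2\mu}{s-1}=\mu\Big(\frac1{\eta_*}-1\Big).
$$

The zero-point force adds $\Gamma/2\Gamma_s$. Let $S$ be the combined noise of $Y_0$ and the receiver, referred to the circuit output. Because $|\chi(\Omega)|=2/\Gamma$, it contributes $S\Gamma^2/16\Gamma_s^2$. This proves Eq. (6) for inputs without amplitude–phase correlations. The effect of such correlations also vanishes as $\Gamma\to0$.

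At an offset $|\Delta|\ll R,\Omega$ from $\Omega$, the leading change is $\Gamma^2\to\Gamma^2+4\Delta^2$ in the imprecision term. If a part $\kappa_f$ of the filter linewidth is internal loss, $X_{\rm in}$ is mixed with a bath field and the limiting efficiency becomes $(1-\kappa_f/2R)\eta_*$.

For the emitted squeezing, take $n=0$ and a vacuum input. Let $\Gamma\to0$ and then $\omega\to\Omega$, so that $\chi$ is real and diverges. Observe $X_{\rm out}\cos\epsilon+Y_{\rm out}\sin\epsilon$ with $2\Gamma_s\chi\sin\epsilon=-\eta_*$. This quadrature tends to $X_{\rm out}+\eta_*e^{2i\phi}W$. By Eqs. (S7) and (S8), $X_{\rm out}$ and $e^{2i\phi}W$ have spectral densities $1$ and $1/\eta_*$, and their cross spectrum is $-\eta_*-2/(s+1)=-1$. The observed spectral density is therefore $1-2\eta_*+\eta_*=1-\eta_*$.

For a single cavity with external coupling $\kappa_e$ and $n=0$, the field is $X=(\sqrt{\kappa_e}X_{\rm in}+\sqrt{\kappa_0}X_v)/[(\kappa_e+\kappa_0)/2-i\Omega]$. In the same limit $\Gamma\to0$,

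$$
\frac1\eta-1=\frac{\kappa_0}{\kappa_e}+\frac{(\kappa_e+\kappa_0)^2/4+\Omega^2}{M\kappa_e}
=\frac1M\Big[\frac{R^2+\Omega^2}{\kappa_e}+\frac{\kappa_0}{2}+\frac{\kappa_e}{4}\Big]. \tag{S9}
$$

At $\kappa_0=0$ this is the formula of Ref. [2]. Minimizing over $\kappa_e$ gives Eq. (7).

### Information Carried by One Signal Mode

We turn to Eq. (8) for the full interaction. Prepare the signal modes in vacuum or squeezed vacuum states with $X$ variances $V_j$ and $Y$ variances $1/V_j$. Displace mode $j$ by a real amplitude $\theta$. By Eq. (S2), a detector of efficiency $\eta_j$ provides Fisher information

$$
F_j\ge(V_j+\mu/z_j)^{-1} \tag{S10}
$$

about $\langle X_j\rangle=2\theta$. We use only this property, at $\theta=0$, so the detector need not be linear.

Let $|\Psi_\theta\rangle$ be any purification of the final record. If ${\rm Re}\langle\Psi_0|\Psi_\theta\rangle=1-K\theta^2/2+o(\theta^2)$, the purification bound [19] gives $F_j\le K$. We call $K$ the *cost*. Outcomes are kept in registers, so feedback is a controlled isometry, and a $\theta$-independent isometry costs nothing.

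Consider a Lindblad evolution with jump operators $L_m$, in which $\theta$ produces changes $\Delta H$ and $\Delta L_m$. Write ${\rm Im}\,B=(B-B^\dagger)/2i$. The two-sided master equation [23] gives

$$
\frac{d}{dt}\langle\Psi_0|\Psi_\theta\rangle=\Big\langle\Psi_0\Big|-i\Big[\Delta H-\sum_m{\rm Im}(L_m^\dagger\Delta L_m)\Big]-\tfrac12\sum_m\Delta L_m^\dagger\Delta L_m\Big|\Psi_\theta\Big\rangle.
$$

If the square bracket vanishes to first order in $\theta$, its second-order part contributes only an imaginary term. Cost then accumulates at the rate $\sum_m\langle\partial L_m^\dagger\,\partial L_m\rangle$, where $\partial=\partial_\theta$.

We arrange this cancellation using two invariances of the master equation [20,21]. One may shift $L_m\to L_m+\theta\beta_m$ while subtracting $\theta\sum_m{\rm Im}(L_m^\dagger\beta_m)$ from $H$. One may also mix the $L_m$ by $e^{\theta E}$, with $E$ an anti-Hermitian matrix. For a Hamiltonian perturbation $\theta H_1$, the bracket vanishes to first order if

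$$
H_1=2\sum_m{\rm Im}(L_m^\dagger\beta_m)+{\rm Im}\sum_{m,m'}L_m^\dagger E_{mm'}L_{m'}, \tag{S11}
$$

and then $\partial L_m=\beta_m+\sum_{m'}E_{mm'}L_{m'}$.

Now describe the field in a frame displaced by $\theta u(t)$. The vector $u$ has one component per field mode and may depend on the record. The frame has no effect on the final record, because the remaining field is discarded. Initially $u$ has the single nonzero component $\alpha_j\in[0,1]$ on mode $j$. The residual displacement $(1-\alpha_j)\theta$ costs $(1-\alpha_j)^2/V_j$.

Passive transformations rotate $u$, new modes append zeros, and discarding deletes a component, all at no cost. When mode $l$ goes to the receiver, its displacement $\theta u_l$ is equivalent to a displacement $\theta\beta$ of the receiver's loss port, with $\beta=\sqrt{z_{\rm det}}\,u_l$. Write that port as $\sqrt{1+n}\,e_1+\sqrt n\,e_2^\dagger$ with $e_1,e_2$ in vacuum. Displace them by $\theta\beta\sqrt{1+n}/\mu$ and $\theta\beta^*\sqrt n/\mu$. This deletes $u_l$ at the cost

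$$
z_{\rm det}|u_l|^2/\mu. \tag{S12}
$$

During Eq. (S1), we measure $q$ from its conditional mean at $\theta=0$. The mean only detunes the cavity, which is a passive operation. The jump operators are

$$
L_1=\sqrt{\kappa_0(1+n)}\,a,\qquad L_2=\sqrt{\kappa_0n}\,a^\dagger,\qquad L_3=\sqrt\gamma\,q.
$$

Let the cavity component of $u$ obey $\dot u_0=-\kappa_0(u_0/2+k)$, where $k(t)$ will be chosen later. In the displaced frame, the first-order perturbation is

$$
H_1=i\kappa_0(ka^\dagger-k^*a)+g_0(u_0a^\dagger+u_0^*a)q=i\kappa_0(Za^\dagger-Z^\dagger a),
$$

with $Z=k-ig_0u_0q/\kappa_0$. Choose $\beta_1,\beta_2,E_{13},E_{23}$ so that

$$
\partial L_1=-\frac{\sqrt{\kappa_0(1+n)}}{\mu}Z,\qquad \partial L_2=\frac{\sqrt{\kappa_0n}}{\mu}Z^\dagger.
$$

Set $E_{31}=-E_{13}^*$, $E_{32}=-E_{23}^*$ and all other entries to zero. The right side of Eq. (S11) becomes $2\,{\rm Im}(L_1^\dagger\partial L_1+L_2^\dagger\partial L_2)=H_1$, as required. This choice also fixes

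$$
\partial L_3=\frac{ig_0}{\sqrt\gamma}\Big[\frac{1+n}{\mu}u_0^*a+\frac n\mu u_0a^\dagger\Big].
$$

Convexity of the squared norm gives $\langle\partial L_3^\dagger\partial L_3\rangle\le g_0^2|u_0|^2(\langle a^\dagger a\rangle+n/\mu)/\gamma$. The other two operators contribute $\kappa_0\langle Z^\dagger Z\rangle/\mu$, whose cross term vanishes because $\langle q\rangle=0$. Hence

$$
\mu\dot K\le\kappa_0|k|^2+M(t)|u_0|^2,\qquad
M(t)=g_0^2\Big[\frac{\mu\langle a^\dagger a\rangle+n}{\gamma}+\frac{\langle(\Delta q)^2\rangle}{\kappa_0}\Big]. \tag{S13}
$$

For the linearized interaction, the mechanical part of $H_1$ is $2\,{\rm Re}[g^*(t)u_0]\,q$. We then take $Z=k$, $E=0$ and $\beta_3=i\,{\rm Re}[g^*(t)u_0]/\sqrt\gamma$. The inequality in Eq. (S13) follows with $M(t)=\mu|g(t)|^2/\gamma$.

For sideband tones of strengths $g_\pm\ge0$, the peak coupling is $g=g_++g_-$. With $p=-i(b-b^\dagger)$, the rotating wave model has

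$$
H=\tfrac12\big[(g_-+g_+)Xq+(g_--g_+)Yp\big]
$$

and heating operators $\sqrt{\gamma/2}\,q$ and $\sqrt{\gamma/2}\,p$. Shifting these operators in the same way costs

$$
\frac{(g_-+g_+)^2({\rm Re}\,u_0)^2+(g_--g_+)^2({\rm Im}\,u_0)^2}{2\gamma}\le\frac{g^2|u_0|^2}{2\gamma}
$$

per unit time. The bound derived next therefore applies to these schemes with $M/2$ in place of $M$.

### Sum Rule for Many Modes

Put $h(z)=M-\kappa_0z(1+z)$. It decreases to zero at $z_*=\eta_*/(1-\eta_*)$. Regarded as a function of $z$, the time $\tau$ satisfies $d\tau/dz=1/h(z)$ and is strictly convex on $[z_{\rm det},z_*)$. For $x\ge0$ define

$$
f(x)=\max_{z_{\rm det}\le z<z_*}\big[xz-\tau(z)\big].
$$

The maximizer is $f'(x)$. It equals $z_{\rm det}$ if $xh(z_{\rm det})\le1$, and otherwise solves $xh(z)=1$. Thus $f'$ is Lipschitz continuous, and

$$
f\ge0,\qquad f'\ge z_{\rm det},\qquad x\,h(f'(x))\le1. \tag{S14}
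$$

Choose weights $w_j>0$. Let $U$ be the matrix whose $j$th column is $\sqrt{w_j}$ times the frame vector for signal mode $j$, and let $r$ be its cavity row. Define the $N\times N$ matrices

$$
G=U^\dagger U,\qquad O=f'(G).
$$

Choose the functions $k$ for the $N$ signals so that their weighted row vector is $rO$. This choice depends only on the past record. We show that ${\rm Tr}f(G)$ controls the weighted cost $K_w=\mu\sum_jw_jK_j$.

Passive transformations and new modes leave $G$ unchanged. Deleting a row $r_l$ replaces $G$ by $G-r_l^\dagger r_l$. No ordered eigenvalue increases, so by Eq. (S14) ${\rm Tr}f(G)$ drops by at least $z_{\rm det}r_lr_l^\dagger$. This covers the receiver cost in Eq. (S12).

During Eq. (S1) we have $\dot r=-\kappa_0r(\tfrac12+O)$, and therefore

$$
\frac{d}{dt}{\rm Tr}f(G)={\rm Tr}(O\dot G)=-\kappa_0\,r(O+2O^2)r^\dagger.
$$

Adding Eq. (S13) and using $M(t)\le M$ gives

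$$
\frac{d}{dt}\big[K_w+{\rm Tr}f(G)\big]\le r\big[M(t)-\kappa_0O(1+O)\big]r^\dagger\le\frac{M(t)}{M}\,r\,h(O)\,r^\dagger\le\frac{M(t)}{M}.
$$

For the last step, $r\,h(O)\,r^\dagger$ is a diagonal entry of $Uh(O)U^\dagger$. The nonzero eigenvalues of this matrix are those of $Gh(O)$, which are at most 1 by Eq. (S14).

Integrate, average over records and include the initial cost. With $v_j=V_j/\mu$,

$$
\mu\sum_jw_jF_j\le T+\sum_j\Big[\frac{w_j(1-\alpha_j)^2}{v_j}+f(w_j\alpha_j^2)\Big]. \tag{S15}
$$

Put $\varphi_j=(v_j+1/z_j)^{-1}$, and choose $\alpha_j=\varphi_j/z_j$ and $w_j\alpha_j^2=1/h(z_j)$. Then $1-\alpha_j=\varphi_jv_j$ and $f(w_j\alpha_j^2)=w_j\varphi_j^2/z_j-\tau(z_j)$. The bracket in Eq. (S15) thus equals $w_j\varphi_j-\tau(z_j)$. By Eq. (S10), the left side is at least $\sum_jw_j\varphi_j$. Hence $\sum_j\tau(z_j)\le T$.

An efficiency $\eta_j\ge\eta_*$ would imply Eq. (S10) for every $z_j<z_*$. This is impossible at finite $T$, since $\tau$ diverges at $z_*$.

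### Attainment of the Sum Rule

In the linearized model, swap each signal mode in turn into the cavity for a time $\tau(\eta_j)$ at constant real $g$, and then send it to a homodyne receiver. Meanwhile, cancel the free mechanical Hamiltonian. In each short interval $dt$, prepare a narrow momentum state and measure its final momentum. Since $\dot p=-2(gX+\xi)$, this estimates $X$ with variance approaching $\gamma/(g^2dt)=\mu/(M\,dt)$. It does not disturb $X$.

Work backward from the receiver. Let $\mu/z$ be the error variance with which the cavity quadrature at a given moment can be estimated from all later data. At the end, $z=z_{\rm det}$. Over a time $dt$, internal loss multiplies $X$ by $1-\kappa_0dt/2$ and adds noise of variance $\mu\kappa_0dt$. Referring the estimate back by $dt$ therefore gives the variance $\mu(1/z+\kappa_0dt)(1+\kappa_0dt)$, which lowers $z$ by $\kappa_0z(1+z)\,dt$. Combining it with the independent momentum measurement by inverse-variance weighting raises $z$ by $M\,dt$.

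Thus $dz=h(z)\,dt$, and after a time $\tau(\eta_j)$ we reach $z_j$. The estimate is the incident quadrature plus independent Gaussian noise of variance $\mu/z_j$, for every input state. This completes the proof of Eq. (8).

## Supplementary Tables

**Table I.** Limiting efficiencies for a cold internal bath, a lossless filter, $\Omega/2\pi=8.68$ MHz and $M/2\pi=140$ MHz. The value of $M$ follows from Eq. (S9) with $\kappa_0=0$, $\kappa_e/2\pi=22.2$ MHz and $\eta=94\%$ [2]. With $\gamma/2\pi=2$ kHz it corresponds to $g/2\pi\approx0.53$ MHz. The first internal linewidth is that of Ref. [3], and the others are illustrative. As in Ref. [2], loss in the line before the detector is excluded.

| $\kappa_0/2\pi$ | Best single resonant cavity | Upper bound for sideband pumping | Filtered detector, $\eta_*$ | $2R/2\pi$ | $J/2\pi$ |
|---|---|---|---|---|---|
| 90 kHz | 93.7% | 96.5% | 97.5% | 7.1 MHz | 9.4 MHz |
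| 10 kHz | 94.1% | 98.8% | 99.2% | 2.4 MHz | 8.8 MHz |
| 1 kHz | 94.16% | 99.62% | 99.73% | 0.75 MHz | 8.7 MHz |
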